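\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Leb}{Leb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Scaling limit of Maslov's two-sided limit order book\\ via a coalescing flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Maslov's model of a two-sided limit order book, limit orders are placed at a random distance from the last transaction price and market orders execute the best quote. Simulations published in 2000 indicate that the price is subdiffusive, with Hurst exponent $1/4$.

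We prove that the book and the price have a scaling limit when time, volumes and prices are rescaled by $n^4$, $n^2$ and $n$. The result holds for a balanced order flow, for every offset distribution with a finite second moment, and for infinitely deep initial books of general macroscopic shape. The limit is the pathwise unique entropy solution of a stochastic free boundary equation. In particular, the limiting price is a function of the initial book and of the net order flows on the two sides. We also prove that its Hurst exponent is $1/4$.

The main difficulty is uniqueness. A coupling with the coalescing flow of the perturbed Tanaka equation shows that the squared distance between two solutions grows at most linearly. We then show that any positive bound on the growth rate can be improved.
\end{abstract}

\section{Introduction}

\subsection{Context}

A central aim of the mathematical theory of limit order books is to derive the macroscopic price from the rules by which orders are placed and executed; see the survey~\cite{Gould}. Many limit theorems follow only the best quotes, as in~\cite{CdL}, or work in regimes where price changes are rare compared with order arrivals, as in~\cite{HKN,HP}. Lakner, Reed and Simatos~\cite{LRS} treat a model in which the price results from the interaction of every order with the whole book. Their book has one side only, and new orders are placed above the price on average. The limiting price is then a reflected Brownian motion. They single out centered displacements as the truly critical case and leave it open.

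A real book has two sides, which push the price in opposite directions. The basic two-sided model in which orders are placed near the current price is that of Maslov~\cite{Maslov}. The symmetry between buyers and sellers makes its displacements centered, and its simulated price is very different from a Brownian motion. In this paper we identify its scaling limit.

\subsection{Model description and main result}

All orders have unit size, and $p$ denotes the price of the last transaction. Four types of order arrive at the same rate.
\begin{description}
\item[Limit orders.] A limit sell order is stored at $p+\Delta$ and a limit buy order at $p-\Delta$. The offsets $\Delta\ge0$ are i.i.d.
\item[Market orders.] A market buy order executes the lowest sell order, and a market sell order executes the highest buy order. The executed order leaves the book, and its price becomes the new value of $p$.
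\end{description}
We describe the book by its signed depth $G_t(y)$, the number of orders between $p$ and $y$, counted negatively when $y<p$. Our main result, Theorem~\ref{thm:main}, states that the rescaled depth converges to the unique entropy solution of
\begin{equation}\label{eq:spde}
\dd G_t(y)=\ind{y>\pi_t}\,\dd R_t-\ind{y<\pi_t}\,\dd L_t+\tfrac12\,\partial_y\delta_{\pi_t}(y)\,\dd t,
\qquad \pi_t=\inf\{y:G_t(y)>0\},
\end{equation}
and that the rescaled price converges to $\pi$. Here $L$ and $R$ are independent Brownian motions. They are the limits of the net flows of orders into the left (buy) and right (sell) sides of the book.

\subsection{Insights into the limit order book}

\subsubsection{The price is a function of the order flow}

The solution of~\eqref{eq:spde} is strong. Given the initial book, the two net order flows determine the macroscopic price and the whole book. The individual offsets are forgotten, and their law only sets the unit of price through $\E(\Delta^2)$. This accounts for Maslov's observation that continuous, discrete and even deterministic offsets produce similar behavior.

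\subsubsection{The Hurst exponent}

Maslov~\cite{Maslov} found the Hurst exponent $H=1/4$ numerically. A usual way to measure $H$ is through the mean range of the price over time windows of length $h$; see~\cite{Slanina08}. Theorem~\ref{thm:hurst} shows that for the limiting price this range has exact order $h^{1/4}$ as $h\to0$, with constants that do not depend on the initial book. When the initial density of orders grows linearly away from the price, $p(t)/t^{1/4}$ converges in law to a nondegenerate variable (Corollary~\ref{cor:ss}).

\subsection{Link with other strands of applied probability}

\subsubsection{Branching random walks}

Regard the last transaction as an additional, marked particle. At each event the marked particle either dies or has a child at a symmetric random displacement. As in the coupling of Simatos~\cite{Simatos}, the book therefore explores a critical branching random walk. In the one-sided model the active particle is always the rightmost one, so the labelled tree determines the exploration. Here the mark passes to a neighbor on either side, and the labelled tree no longer determines the exploration. We do not use trees in the proofs.

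\subsubsection{Free boundary models of price formation}

Free boundary equations for prices go back to Lasry and Lions~\cite{LL}, and stochastic versions are studied for instance in~\cite{KRM}. In those models orders diffuse throughout the book. In~\eqref{eq:spde} orders are created, removed and displaced only at the free boundary, so there is no smoothing elsewhere.

\subsection{Relation with previous work}

The one-sided model is studied in~\cite{LRSt} for displacements with negative mean and in~\cite{LRS} for positive mean. Maslov's model has been studied by simulation and by mean-field approximation~\cite{Maslov,Slanina01,Slanina08}. We know of no earlier limit theorem for it.

Several ingredients of the proof come from elsewhere. The coalescing flow that we use was studied by Le Jan and Raimond~\cite{LJR}, and pathwise uniqueness for its trajectories is a theorem of Prokaj~\cite{Prokaj}. Borga and Maazoun~\cite{BM} used that theorem to identify limits of discrete coalescing walks, as we do in Section~\ref{sub:first}. Our entropy inequality is modeled on that of Kruzhkov~\cite{Kruzhkov}, with trajectories of the flow in place of constants. Comparing monotone solutions through the $L^2$ distance between their inverses is a classical device; see for instance~\cite{Brenier}. Proving uniqueness by improving a supposedly optimal constant is the strategy of Gwynne and Miller~\cite{GM} in a different problem.

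\subsection{Organization of the paper}

Section~\ref{sec:model} states the results. Section~\ref{sec:flow} introduces the coupling with the flow, and Section~\ref{sec:prelim} collects basic properties of solutions. The two theorems are proved in Sections~\ref{sec:proof} and~\ref{sec:hurst}. Section~\ref{sec:discussion} lists open questions, and the appendix contains a deterministic inequality.

\section{Model and main result}\label{sec:model}

\subsection{Model and main result}

The state of the model is a nondecreasing sequence $(x_i,i\in\Z)$ with $x_i\to\pm\infty$ as $i\to\pm\infty$. The last transaction price is $p=x_0$. The sell orders are $x_1,x_2,\dots$ and the buy orders are $x_{-1},x_{-2},\dots$. The four types of order arrive according to independent Poisson processes of rate $1/2$. A limit order inserts $x_0+\Delta$ among the sell orders or $x_0-\Delta$ among the buy orders. A market buy order replaces $x_i$ by $x_{i+1}$ for all $i\ge0$, and a market sell order replaces $x_i$ by $x_{i-1}$ for all $i\le0$. We assume that
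\[
\Delta\ge0,\qquad 0<\sigma^2:=\E(\Delta^2)<\infty .
\]

A \emph{book} is a nondecreasing right-continuous function $G:\R\to\R$ with $G(\pm\infty)=\pm\infty$. Its \emph{quantile function} and its \emph{price} are
\[
Q(m)=\inf\{y:G(y)>m\},\qquad \pi=Q(0).
\]
We call $m$ a \emph{rank}. The set $\Bcal$ of books carries the topology of $L^1_{\rm loc}$. Convergence in $\Bcal$ implies that the quantile functions converge at the continuity points of the limit, and hence in $L^2_{\rm loc}$.

For real $n\ge1$, consider the model started from a deterministic state that may depend on $n$, and set
\[
G^n_t(y)=n^{-2}\min\{i:x_i(n^4t)>\sigma ny\}.
\]
Its quantile function is $Q^n_t(m)=x_{\lfloor n^2m\rfloor}(n^4t)/(\sigma n)$ and its price is $\pi^n_t=p(n^4t)/(\sigma n)$. Let $n^2R^n_t$ be the number of limit sell orders minus the number of market buy orders up to time $n^4t$. Define $L^n$ in the same way from limit buy and market sell orders. Throughout the paper we assume that $G^n_0\to G_0\in\Bcal$, where $Q_0$ has at most polynomial growth.

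We now give a meaning to~\eqref{eq:spde}. Let $(L,R)$ be a standard planar Brownian motion in a filtration $(\Fcal_t)$ satisfying the usual conditions, and put $M=L+R$. The \emph{flow line} started from $m$ at time $s$ is the solution of
\begin{equation}\label{eq:flow}
\gamma_t=m+\int_s^t\ind{\gamma_r>0}\,\dd R_r-\int_s^t\ind{\gamma_r\le0}\,\dd L_r,\qquad t\ge s
\end{equation}
(see Section~\ref{sec:flow}). For $\psi\in C_c^\infty(\R)$ we write $\Psi(x)=\int_x^\infty\psi$. Given a price process $\pi$ and a smooth function $\phi$, we write
\[
\Lambda^\phi_t=\int_0^t\phi(\pi_r)\,\dd M_r+\frac12\int_0^t\phi''(\pi_r)\,\dd r .
\]

\begin{definition}
A \emph{solution} of~\eqref{eq:spde} is a continuous adapted $\Bcal$-valued process $G$, started from $G_0$, with the following two properties. First, for every $\psi\in C^\infty_c(\R)$, almost surely,
\begin{equation}\label{eq:S}
\int\psi\,(G_t+L_t-G_0)\,\dd y=\Lambda^\Psi_t,\qquad t\ge0 .
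\end{equation}
Second, if $\psi\ge0$ and $\gamma$ is the flow line started from any $m\in\R$ at any time $s\ge0$, then almost surely
\begin{equation}\label{eq:E}
t\mapsto\int\psi\,(G_t-\gamma_t)^+\,\dd y-\int_s^t\ind{\gamma_r\le0}\,\dd\Lambda^\Psi_r
\quad\text{is nonincreasing on }[s,\infty).
\end{equation}
\end{definition}

Continuity in $\Bcal$ makes $\pi$ locally bounded, so the integrals are well defined. Identity~\eqref{eq:S} is the weak form of~\eqref{eq:spde}, and~\eqref{eq:E} is the entropy inequality. We write $\overline\pi_{s,t}$ and $\underline\pi_{s,t}$ for the essential supremum and infimum of $\pi$ on $[s,t]$.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[a.] Equation~\eqref{eq:spde} has a solution. It is pathwise unique and adapted to the filtration of $(L,R)$.
\item[b.] As $n\to\infty$, $(G^n,L^n,R^n)$ converges weakly to $(G,L,R)$ in the Skorohod topology.
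\item[c.] Jointly with this convergence, $\pi^n\to\pi$ in $L^q_{\rm loc}([0,\infty))$ for every $1\le q<\infty$, and in the sense of finite-dimensional distributions on $(0,\infty)$. For fixed $s<t$, the maximum and minimum of $\pi^n$ on $[s,t]$ also converge jointly to $\overline\pi_{s,t}$ and $\underline\pi_{s,t}$.
\end{enumerate}
\end{theorem}

Let $\osc(s,h)=\overline\pi_{s,s+h}-\underline\pi_{s,s+h}$ be the range of the price over a window of length $h$.

\begin{theorem}\label{thm:hurst}
There is a universal constant $C$ such that the following holds for every $G_0$, all $0<t_0<t_1$ and all $\delta\in(0,1)$:
\[
\limsup_{h\to0}\ \sup_{t_0\le s\le t_1}h^{-1/4}\,\E\big(\osc(s,h)\big)\le C
\]
and, with $h=(t_1-t_0)/N$,
\[
\limsup_{N\to\infty}\ \frac1N\sum_{i=0}^{N-1}\P\big(\osc(t_0+ih,h)\le\delta h^{1/4}\big)\le C\delta .
\]
\end{theorem}

\begin{corollary}\label{cor:ss}
If $G_0(y)=y|y|$, then $\pi$ is self-similar with index $1/4$. For the discrete model started from $x_i=\sigma\sgn(i)|i|^{1/2}$, the ratio $p(t)/(\sigma t^{1/4})$ converges in law as $t\to\infty$. The limit is nondegenerate and does not depend on the law of $\Delta$.
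\end{corollary}

\subsection{Uniqueness: detailed discussion}

Let $G$ and $G'$ be two solutions driven by the same Brownian motion, and let
\begin{equation}\label{eq:Phi}
\Phi_t=\|Q_t-Q'_t\|^2,
\end{equation}
where $\|\cdot\|$ is the norm of $L^2(\R)$. We will prove that $\Phi_t-4t$ is a supermartingale. Since $\Phi$ scales like time, this bound alone says nothing more on small scales than on large ones.

There is one situation in which we can do better, and we describe it informally. Suppose that the price is trapped in a narrow interval, of length $g$, between two large piles of orders. We call these piles \emph{walls}. New orders push the walls apart. The second moment of the book grows at unit rate, so the first moment of each wall moves at speed $1/(2g)$. If the second book is in the same situation, with length $g'$, then $\int QQ'$ grows at rate at least $\frac12(g'/g+g/g')\ge1$. Hence $\Phi$ does not grow.

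This situation occurs during a positive fraction of the time, on every small scale. Any positive bound on the growth rate of $\Phi$ can therefore be lowered. Accordingly, the proof of Theorem~\ref{thm:main} consists in:
\begin{enumerate}
\item showing that accumulation points of the discrete model are solutions;
\item proving the linear bound on $\Phi$;
\item bounding the width of the book near the price;
\item showing that walls form with positive probability;
\item showing that $\Phi$ hardly grows between walls;
\item concluding that the optimal growth rate is zero.
\end{enumerate}

\section{Coupling with a coalescing flow}\label{sec:flow}

\subsection{Flow lines}

\begin{theorem}[Theorem 1 in~\cite{Prokaj}]\label{thm:prokaj}
Let $(B^1,B^2)$ be a planar Brownian motion in some filtration, and let $\lambda\ne0$. Pathwise uniqueness holds for
$\dd X_t=(\ind{X_t>0}-\ind{X_t\le0})\,\dd B^1_t+\lambda\,\dd B^2_t$.
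\end{theorem}

Equation~\eqref{eq:flow} is the case $\lambda=1$, with $X=\sqrt2\gamma$, $B^1=(R+L)/\sqrt2$ and $B^2=(R-L)/\sqrt2$. A weak solution is obtained from two independent Brownian motions $\gamma,\beta$ by setting $\dd R=\ind{\gamma>0}\dd\gamma+\ind{\gamma\le0}\dd\beta$ and $\dd L=\ind{\gamma>0}\dd\beta-\ind{\gamma\le0}\dd\gamma$. Thus~\eqref{eq:flow} has a unique strong solution, and the starting point may be any $\Fcal_s$-measurable variable. We use the following facts.

A flow line is a standard Brownian motion, and it follows $R$ or $-L$ until it hits $0$. By pathwise uniqueness, two flow lines started at time $s$ coincide after they meet. They therefore stay ordered, their maximum is a flow line, and their difference is a martingale of constant sign. The maximal inequality gives
\begin{equation}\label{eq:cont}
\P\Big(\sup_{t\ge s}|\gamma_t-\gamma'_t|>\eta\ \Big|\ \Fcal_s\Big)\le|\gamma_s-\gamma'_s|/\eta .
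\end{equation}
Since flow lines spend zero time at $0$, approximation by rational starting points extends~\eqref{eq:E} to $\Fcal_s$-measurable starting points.

Given a solution $G$ and a time $s$, let $\Gamma_t(y)$, $t\ge s$, be the flow line started from $G_s(y)$ at time $s$. We define it for rational $y$ and extend it by right-continuity in $y$, which by~\eqref{eq:cont} gives a version. Then $\Gamma_t$ is a book. Its quantile function $Y_t$ will be called the \emph{transport of $Q_s$}. It describes how the book would evolve if all offsets were zero after time $s$.

\subsection{The discrete coupling}

Let $\gamma^n$ start at time $s$ from a point of $n^{-2}\Z$ and satisfy
\[
\dd\gamma^n_t=\ind{\gamma^n_{t-}>0}\,\dd R^n_t-\ind{\gamma^n_{t-}\le0}\,\dd L^n_t .
\]
This is a rescaled simple random walk.

\begin{lemma}\label{lem:discrete}
For every $y$ and every $t>s$, the jump of $(G^n(y)-\gamma^n)^+$ at time $t$ is at most $\ind{\gamma^n_{t-}\le0}$ times the jump of $G^n(y)+L^n$.
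\end{lemma}

\begin{proof}
We use unscaled variables. Let $p$ be the price before the event. Then $G(y)\ge1$ for $y\ge p$ and $G(y)\le0$ for $y<p$. The jump $\xi$ of $G(y)+L$ is
\begin{equation}\label{eq:jump}
\xi=\ind{y\ge p\pm\Delta}\ \text{ for a limit order},\qquad \xi=-\ind{y\ge p}\ \text{ for a market order}.
\end{equation}
If $\gamma\le0$, then $G(y)-\gamma$ jumps by $\xi$. For a limit order its positive part increases by at most $\xi$. For a market order its positive part changes by exactly $\xi$, because $G(y)-\gamma\ge1$ when $y\ge p$.

If $\gamma\ge1$, then $G(y)-\gamma$ jumps by $\xi-1\le0$ for a limit order and by $\xi+1=\ind{y<p}$ for a market order. In the second case its positive part does not change, because $G(y)-\gamma\le-1$ when $y<p$.
\end{proof}

\section{Notation and preliminary remarks}\label{sec:prelim}

\subsection{Conventions}

Unless stated otherwise, $G$ and $G'$ are two solutions on the same filtered space, with the same initial book and the same Brownian motion. Primes refer to $G'$. The letter $C$ denotes a universal constant whose value may vary.

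For $\lambda>0$, the change of variables
\begin{equation}\label{eq:scaling}
\big(G_t(y),L_t,R_t\big)\mapsto\lambda^{-2}\big(G_{\lambda^4t}(\lambda y),L_{\lambda^4t},R_{\lambda^4t}\big)
\end{equation}
maps solutions to solutions. It sends $\pi_t$ to $\lambda^{-1}\pi_{\lambda^4t}$ and $\Phi_t$ to $\lambda^{-4}\Phi_{\lambda^4t}$.

\subsection{Walls}

The next lemma says that distant ranks move only when the price pushes them outward.

\begin{lemma}\label{lem:wall}
Almost surely, the following holds for all $s<t$ and $k>0$.
\begin{enumerate}
\item[(i)] For $r\in[s,t]$, we have $G_r(y)=G_s(y)+R_r-R_s$ if $y>\overline\pi_{s,t}$, and $G_r(y)=G_s(y)-L_r+L_s$ if $y<\underline\pi_{s,t}$.
\item[(ii)] If $R-R_s>-k$ on $[s,t]$, then $Q_t(m+R_t-R_s)=Q_s(m)\vee\overline\pi_{s,t}$ for all $m\ge k$.
\item[(iii)] If $L-L_s>-k$ on $[s,t]$, then $Q_t(m-L_t+L_s)=Q_s(m)\wedge\underline\pi_{s,t}$ for all $m<-k$.
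\end{enumerate}
\end{lemma}

\begin{proof}
If $\psi$ is supported above $\overline\pi_{s,t}$, then $\Psi(\pi_r)=\int\psi$ and $\Psi''(\pi_r)=0$ for almost every $r\in[s,t]$. If it is supported below $\underline\pi_{s,t}$, both vanish. A continuous local martingale is constant on every interval where its bracket is constant, so (i) follows from~\eqref{eq:S}, applied to a countable family of test functions.

For (ii), the flow line $\gamma=k+R-R_s$ is positive on $[s,t]$. By~\eqref{eq:E}, $(G_r(y)-\gamma_r)^+$ is nonincreasing in $r\in[s,t]$ for every $y$. This is first obtained for rational $s$ and $k$, and then for all of them by continuity. For $y>\overline\pi_{s,t}$ this quantity is constant, by (i). For $y<\overline\pi_{s,t}$ there is a time $r$ with $\pi_r>y$, and it vanishes at that time. Therefore
\[
(G_t(y)-\gamma_t)^+=(G_s(y)-\gamma_s)^+\,\ind{y\ge\overline\pi_{s,t}},
\]
and (ii) follows by inversion.

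For (iii), take $\gamma=-k-L+L_s<0$. Subtracting~\eqref{eq:S} from~\eqref{eq:E} shows that $(\gamma_r-G_r(y))^+$ is nonincreasing, and the same argument applies.
\end{proof}

\subsection{Localization and moments}

For an integer $N$, let
\[
T_N=N\wedge\inf\Big\{t:\ |L_t|\vee|R_t|\ge N\ \text{ or }\ \int_0^t\ind{|\pi_r|\vee|\pi'_r|>N}\,\dd r>0\Big\}.
\]
Then $T_N\to\infty$. Choose $K>N$ such that $a:=Q_0(-K-)<-N$ and $b:=Q_0(K)>N$, and define the window
\[
W_t=[-K-L_t,\,K+R_t].
\]
Up to time $T_N$, its endpoints are flow lines. By Lemma~\ref{lem:wall}, during this time $Q_t$ and $Q_t'$ take values in $[a,b]$ on $W_t$. On each side of $W_t$ they both equal the same translate of $Q_0$. For a continuous function $F(x,x')$, the quantity
\[
D_{s,t}[F]=\int_{W_t}F(Q_t,Q'_t)\,\dd m-\int_{W_s}F(Q_s,Q'_s)\,\dd m
\]
is therefore independent of $K$ for large $K$. This defines it for all $s\le t$. In particular $\Phi$ is finite and continuous, and $\Phi_t-\Phi_s=D_{s,t}[(x-x')^2]$.

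\begin{lemma}\label{lem:moments}
For every smooth $\phi$,
\begin{equation}\label{eq:moment}
D_{s,t}[\phi(x)]=\Lambda^\phi_t-\Lambda^\phi_s .
\end{equation}
If $\gamma$ is a flow line started in $W_s$, then on $[s,T_N]$ we have $\dd(K+R-\gamma)=\ind{\gamma\le0}\,\dd M$, and
\begin{equation}\label{eq:upper}
t\mapsto\int_{\gamma_t}^{K+R_t}Q_t\,\dd m-\int_s^t\ind{\gamma_r\le0}\,\pi_r\,\dd M_r\quad\text{is nondecreasing}.
\end{equation}
\end{lemma}

\begin{proof}
By Fubini's theorem, $\int\psi\,(G_t-\gamma_t)^+\dd y=\int_{\gamma_t}^\infty\Psi(Q_t)\,\dd m$. The ranks above $K+R_t$ contribute a constant. For $\gamma=-K-L$, the function $(\gamma_t-G_t)^+$ does not depend on $t\le T_N$, so~\eqref{eq:S} gives~\eqref{eq:moment} with $\phi=\Psi$. Every smooth $\phi$ agrees with some $\Psi$ on $[a,b]$.

The formula for $\dd(K+R-\gamma)$ is a rewriting of~\eqref{eq:flow}. Together with~\eqref{eq:E}, for $\psi=1$ on $[a,b]$, it gives~\eqref{eq:upper}.
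\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{First step: tightness and accumulation points}\label{sub:first}

\begin{lemma}\label{lem:tight}
The family $(G^n,L^n,R^n)$ is tight as $n\to\infty$. Every accumulation point $(G,L,R)$ is a solution in its own filtration. In a Skorohod representation, $\pi^n\to\pi$ in $L^q_{\rm loc}$ almost surely, for all $q<\infty$.
\end{lemma}

\begin{proof}
Let $Z^n=\int\psi\,(G^n+L^n)\,\dd y$. By~\eqref{eq:jump}, each jump of $Z^n$ equals $\Psi(\pi^n_{t-})$ times the jump of $M^n=L^n+R^n$, plus, for a limit order, the term
\[
n^{-2}\big[\Psi(\pi^n_{t-}+J/(\sigma n))-\Psi(\pi^n_{t-})\big].
\]
Here $J=\pm\Delta$ is centered with variance $\sigma^2$, and limit orders arrive at rate $n^4$. The function $n^2\E[\Psi(x+J/(\sigma n))-\Psi(x)]$ is bounded by $\frac12\sup|\Psi''|$ and converges to $\frac12\Psi''(x)$ uniformly in $x$. The compensated sum of the additional terms up to time $t$ has variance at most $t\sup\psi^2/n^2$. Hence, for predictable $H^n$ with $|H^n|\le1$,
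\begin{equation}\label{eq:Zn}
\int_0^tH^n_r\,\dd Z^n_r=\int_0^tH^n_r\,\Psi(\pi^n_{r-})\,\dd M^n_r+\frac12\int_0^tH^n_r\,\Psi''(\pi^n_r)\,\dd r+o(1),
\end{equation}
where the supremum of the error over a bounded time interval tends to $0$ in $L^2$.

The drift and the bracket of $\int\psi\,G^n$ thus have bounded rates, and its jumps tend to $0$. So this process is tight, with continuous limits. By Helly's theorem and the criterion of~\cite{Jakubowski}, $G^n$ is tight as a process of nondecreasing functions, with continuous limits. The bounds above are uniform over translates of $\psi$. Since $G_0(\pm\infty)=\pm\infty$, it follows that every limit takes its values in $\Bcal$. We now work along a convergent subsequence, in a Skorohod representation.

Take $\psi\ge0$ with integral $1$. Up to $o(1)$, the martingale part of $\int\psi\,G^n$ is
\[
\int\Psi(\pi^n_{r-})\,\dd R^n_r-\int\big(1-\Psi(\pi^n_{r-})\big)\,\dd L^n_r,
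\]
and its bracket grows at a rate between $1/2$ and $1$. So $\int\psi\,G$ is a continuous semimartingale whose bracket grows at rate at least $1/2$. By the occupation formula, it spends zero time at $0$. If $Q_t$ is discontinuous at $0$, then $G_t$ vanishes on an interval. Using countably many $\psi$, we conclude that $Q_t$ is continuous at $0$, and hence $\pi^n_t\to\pi_t$, for almost every $t$. The $\pi^n$ are locally bounded uniformly in $n$, because $G^n\to G$ locally uniformly. This proves the convergence in $L^q_{\rm loc}$.

Fix $(s,m)$ and adjoin the discrete flow line $\gamma^n$ with $\gamma^n_s\to m$. Along a further subsequence it converges to a Brownian motion $\gamma$, so $\ind{\gamma^n_t\le0}\to\ind{\gamma_t\le0}$ for almost every $t$.

Suppose that uniformly bounded predictable integrands $H^n$ converge almost everywhere to $H$. Any joint limit $U$ of $\int H^n\dd R^n$ is a continuous martingale with $\langle U\rangle=\int H^2\dd r$ and $\langle U,R\rangle=\int H\,\dd r$. Hence $U=\int H\,\dd R$. The same holds for $L$.

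It follows that $\gamma$ solves~\eqref{eq:flow}, so it is the flow line by Theorem~\ref{thm:prokaj}. Taking $H^n=1$ in~\eqref{eq:Zn} gives~\eqref{eq:S}. Taking $H^n_r=\ind{r>s,\,\gamma^n_{r-}\le0}$ and using Lemma~\ref{lem:discrete} gives~\eqref{eq:E}.
\end{proof}

\subsection{Second step: a linear bound}

\begin{lemma}\label{lem:linear}
If $Y$ is the transport of $Q_s$, then
\begin{equation}\label{eq:QY}
\E\big(\|Q_t-Y_t\|^2\mid\Fcal_s\big)\le t-s,\qquad t\ge s.
\end{equation}
Moreover, $\Phi_t-4t$ is a supermartingale.
\end{lemma}

\begin{proof}
Let $Y'$ be the transport of $Q'_s$. We work on $\{s<T_N\}$ and stop all processes, including time itself, at $T_N$. The functions $Q_t,Q'_t,Y_t,Y'_t$ agree outside $W_t$. Write $(\cdot,\cdot)$ for the scalar product of $L^2(W_t)$. For almost every $m\in W_t$,
\[
Y_t(m)=a+\int_a^b\ind{\Gamma_t(y)\le m}\,\dd y,
\]
and the flow lines in this formula stay in the window. A similar formula holds for $Y'$. All the processes below are bounded.

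For two such flow lines, $(\ind{\cdot\ge\gamma},\ind{\cdot\ge\gamma'})=K+R-\gamma\vee\gamma'$ is a martingale by Lemma~\ref{lem:moments}. Hence $(Y,Y)$, $(Y,Y')$ and $(Y',Y')$ are martingales. By~\eqref{eq:moment}, so are $(Q,1)$ and $(Q,Q)-t$. By~\eqref{eq:upper}, $(Q,Y)$ and $(Q,Y')$ are submartingales.

It follows that $\|Y-Y'\|^2$ is a martingale and that $\|Q-Y\|^2-t$ and $\|Q-Y'\|^2-t$ are supermartingales. The same holds with $Q'$ in place of $Q$. Now
\[
\|Q-Q'\|^2=\|Q-Y'\|^2+\|Q'-Y\|^2-\|Y-Y'\|^2-2(Q-Y,Q'-Y'),
\]
and the last term is at most $\|Q-Y\|^2+\|Q'-Y'\|^2$. Thus $\E(\Phi_{t\wedge T_N}\mid\Fcal_s)\le\Phi_s+4(t-s)$. Both claims follow from Fatou's lemma as $N\to\infty$.
\end{proof}

\subsection{Third step: the width of the book near the price}

Let $p_v$ be the centered Gaussian density of variance $v$, and set
\[
\omega_t(\varepsilon)=\Leb\{y:|G_t(y)|\le\varepsilon\}=Q_t(\varepsilon)-Q_t(-\varepsilon-),
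\qquad
I_t(v)=\int p_v(G_t(y))\,\dd y=\int p_v\,\dd Q_t .
\]
The growth assumption on $Q_0$ makes $I_t(v)$ finite. Note that $\sqrt v\,I_t(v)$ is nondecreasing in $v$.

\begin{lemma}\label{lem:width}
There is a universal constant $C_0$ such that, for $s\le t$ and $\varepsilon>0$,
\[
\E\big(\omega_t(\varepsilon)\mid\Fcal_s\big)\le C_0\sqrt\varepsilon+C_0\,\varepsilon\,I_s(\varepsilon^2+t-s).
\]
In particular, for each $t>0$ the function $Q_t$ is almost surely continuous at $0$.
\end{lemma}

\begin{proof}
Let $Y$ be the transport of $Q_{t-h}$. Since flow lines are Brownian motions, $\int p_v\,\dd Y_t=\int p_v(\Gamma_t(y))\,\dd y$ has conditional mean $I_{t-h}(v+h)$ given $\Fcal_{t-h}$. Integration by parts gives $|\int p_v\,\dd(Q_t-Y_t)|\le\|p_v'\|\,\|Q_t-Y_t\|$. By~\eqref{eq:QY},
\[
\E\big(I_t(v)\mid\Fcal_{t-h}\big)\le I_{t-h}(v+h)+Cv^{-3/4}h^{1/2}.
\]
Iterate backward in time with steps $v,2v,4v,\dots$, shortening the last step so as to end at $s$. This gives
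\[
\E\big(I_t(v)\mid\Fcal_s\big)\le I_s(v+t-s)+C\sum_{i\ge0}(2^iv)^{-1/4}.
\]
It remains to use $\omega_t(\varepsilon)\le C\varepsilon I_t(\varepsilon^2)$. For the last claim, take $s=0$ and let $\varepsilon\to0$.
\end{proof}

\subsection{Fourth step: walls form with positive probability}

We first show that a large pile of orders is hard to move. Fix $s\ge0$, $m,\tau>0$ and $\mu\ge0$. Let $\widetilde\P$ be the Girsanov transform of $\P$ under which $L$ and $R$ have drift $\mu$ on $[s,s+\tau]$. Let $S$ be the first time after $s$ at which $L-L_s$ or $R-R_s$ hits $-m/3$, capped at $s+\tau$.

\begin{lemma}\label{lem:push}
Each of the variables $z=(\overline\pi_{s,S}-Q_s(m))^+$ and $z=(Q_s(-m-)-\underline\pi_{s,S})^+$ satisfies
\[
\widetilde\E\big(z^4\mid\Fcal_s\big)\le\frac{C\tau^2}{m^2}\exp\Big(C\,\frac{\mu^2\tau^2+\tau}{m^2}\Big).
\]
\end{lemma}

\begin{proof}
The two cases are symmetric, and we treat the first. Let $\phi(x)=((x-Q_s(m))^+)^2$ and $z_t=(\overline\pi_{s,t}-Q_s(m))^+$. Apply Lemma~\ref{lem:wall}(ii) with $k=m/2$. The ranks that were in $[m/2,m]$ at time $s$ contribute $(m/2)z_t^2$ to $D_{s,t}[\phi(x)]$. The higher and the lower ranks contribute nonnegative amounts. Approximating $\phi$ by smooth functions with second derivative at most $2$, we get from~\eqref{eq:moment}
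\[
\frac m2\,z_t^2\le t-s+\int_s^t\phi(\pi_r)\,\dd M_r,\qquad s<t\le S .
\]
Here $0\le\phi(\pi_r)\le z_r^2$ for almost every $r$, and $M$ has drift $2\mu$ under $\widetilde\P$. On $\{s<T_N\}$, let $f(t)=\widetilde\E(z^4_{t\wedge S\wedge T_N}\mid\Fcal_s)$, which is finite. The Cauchy--Schwarz and Doob inequalities give
\[
m^2f(t)\le C\tau^2+C(\mu^2\tau+1)\int_s^tf(r)\,\dd r .
\]
Apply Gronwall's lemma and let $N\to\infty$.
\end{proof}

\begin{lemma}\label{lem:form}
For every $m_1>0$ there are $\tau,q>0$, depending only on $m_1$, such that for every $s\ge0$,
\[
\P\big(\omega_{s+\tau}(m_1)\le\omega_s(1)+2\ \text{ and }\ \omega'_{s+\tau}(m_1)\le\omega'_s(1)+2\ \big|\ \Fcal_s\big)\ge q .
\]
\end{lemma}

\begin{proof}
Use Lemma~\ref{lem:push} with $m=1$ and $\mu=(m_1+1)/\tau$, for both solutions. Consider the event on which $S=s+\tau$, the increments of $L$ and $R$ over $[s,s+\tau]$ are at least $m_1$, and the four variables $z$ are at most $1$. Since $\mu\tau$ is fixed, its conditional $\widetilde\P$-probability is at least $1/2$ once $\tau$ is small enough in terms of $m_1$. By the Cauchy--Schwarz inequality, its conditional $\P$-probability is at least $q=e^{-2\mu^2\tau}/4$.

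On this event, Lemma~\ref{lem:wall} gives $Q_{s+\tau}(m_1)\le Q_s(1)+1$ and $Q_{s+\tau}(-m_1-)\ge Q_s(-1-)-1$. The same holds for $Q'$.
\end{proof}

\subsection{Fifth step: between walls, the distance hardly grows}

\begin{lemma}\label{lem:stiff}
Let $s\ge0$, $w>0$ and $0<\delta\le1/4$. Let $S$ be the first time after $s$ at which $|L-L_s|\vee|R-R_s|=w$, capped at $s+w^2$. Then
\[
\E(\Phi_S-\Phi_s\mid\Fcal_s)\le C\sqrt\delta\,w^2
\quad\text{on the event}\quad
\big\{\omega_s(w/\delta)\vee\omega'_s(w/\delta)\le\delta\sqrt w\big\}.
\]
\end{lemma}

\begin{proof}
By scaling, take $w=1$. We condition on $\Fcal_s$ and measure time, $L$ and $R$ from their values at $s$. Thus $s=0$ and $S\le1$.

\smallskip\noindent\emph{Centering.}
Subtract $\pi_0$ from $Q$ and $\pi'_0$ from $Q'$. By~\eqref{eq:moment}, this changes $D_{0,S}[(x-x')^2]$ by a linear combination of $M_S$ and $\int_0^S(\pi-\pi')\,\dd M$. These variables are centered, by the bound~\eqref{eq:g} below. So we may assume that $\pi_0=\pi'_0=0$.

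\smallskip\noindent\emph{The two walls.}
For $t\le S$ let
\[
y_+(t)=Q_t(2+R_t),\qquad y_-(t)=-Q_t\big((-2-L_t)-\big),\qquad g=y_++y_- .
\]
By Lemma~\ref{lem:wall}, the functions $y_\pm$ are nonnegative and nondecreasing, and
\begin{equation}\label{eq:walls}
Q_t(m+R_t)=Q_0(m)\vee y_+(t)\quad(m\ge2),\qquad
Q_t(m-L_t)=Q_0(m)\wedge(-y_-(t))\quad(m<-2).
\end{equation}
The remaining ranks form an interval of length at most $6$, containing $0$, on which $|Q_t|\le g(t)$. Lemma~\ref{lem:push}, with $\mu=0$, $\tau=1$ and $m=1/\delta$, gives
\begin{equation}\label{eq:g}
\E\big(g(S)^4\big)\le C\delta^2 .
\end{equation}
The total displacements of the two outer regions are
\[
j_+(t)=\int_2^\infty\big(y_+(t)-Q_0(m)\big)^+\dd m,\qquad
j_-(t)=\int_{-\infty}^{-2}\big(y_-(t)+Q_0(m)\big)^+\dd m .
\]
They are nondecreasing and vanish at time $0$. They are continuous, because $Q$ is continuous in $L^1_{\rm loc}$. The map $y\mapsto\int_2^\infty(y-Q_0)^+$ is a convex increasing bijection from $[Q_0(2),\infty)$ onto $[0,\infty)$. Hence $y_+$ is a nonnegative, continuous and concave function of $j_+$. The same is true of $y_-$ and $j_-$. We use the same notation, with primes, for the second solution.

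\smallskip\noindent\emph{The speed of the walls.}
Let
\[
\Xi=g(S)+g'(S)+\sum_{\varpi\in\{\pi,\pi'\}}\Big(\sup_{t\le S}\Big|\int_0^t\varpi\,\dd M\Big|+\sup_{t\le S}\Big|\int_0^t\varpi^2\,\dd M\Big|^{1/2}\Big).
\]
By~\eqref{eq:g} and Doob's inequality, $\E(\Xi^2)\le C\delta$.

By~\eqref{eq:walls}, the outer regions contribute $j_+-j_-$ to $D_{0,t}[x]$ and $2\int y_+\dd j_++2\int y_-\dd j_-$ to $D_{0,t}[x^2]$. So~\eqref{eq:moment} gives, for $t\le S$,
\[
|j_+(t)-j_-(t)|\le C\,\Xi,\qquad
\Big|\int_0^ty_+\,\dd j_++\int_0^ty_-\,\dd j_--\frac t2\Big|\le C\,\Xi^2 .
\]
If $u$ is continuous and nondecreasing with values in $[0,\Xi]$, the first bound and integration by parts give
\begin{equation}\label{eq:swap}
\Big|\int_0^tu\,\dd j_+-\int_0^tu\,\dd j_-\Big|\le C\,\Xi^2 .
\end{equation}
Consequently $|\int_0^tg\,\dd j_\pm-t/2|\le C\,\Xi^2$ for both signs, and likewise for the second solution. The hypotheses of Lemma~\ref{lem:det} therefore hold with $e=C\,\Xi^2$.

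\smallskip\noindent\emph{The cross term.}
For each $m\ge2$, apply the product rule to the continuous nondecreasing functions $Q_0(m)\vee y_+$ and $Q'_0(m)\vee y'_+$. They are bounded below by $y_+$ and $y'_+$. After integration in $m$, the right region contributes at least $\int(y'_+\dd j_++y_+\dd j'_+)$ to $D_{0,S}[xx']$. In the same way, the left region contributes at least $\int(y'_-\dd j_-+y_-\dd j'_-)$. By~\eqref{eq:swap} and Lemma~\ref{lem:det},
\[
D_{0,S}[xx']\ge\int_0^Sg'\,\dd j_++\int_0^Sg\,\dd j'_+-C\,\Xi^2\ge S-C(\Xi+\Xi^2).
\]
By~\eqref{eq:moment}, $D_{0,S}[x^2]$ and $D_{0,S}[x'^2]$ are at most $S+\Xi^2$. Thus $D_{0,S}[(x-x')^2]\le C(\Xi+\Xi^2)$, and the mean of the right-hand side is at most $C\sqrt\delta$.
\end{proof}

\subsection{Last step}

\begin{lemma}\label{lem:unique}
Almost surely, $G=G'$.
\end{lemma}

\begin{proof}
Let $c$ be the smallest nonnegative number such that $\Phi_t-ct$ is a supermartingale. By Lemma~\ref{lem:linear}, $c\le4$. Since $\Phi\ge0$ and $\Phi_0=0$, it suffices to prove that $c=0$. Assume that $c>0$. The scaling~\eqref{eq:scaling} does not change $c$.

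The time $S$ of Lemma~\ref{lem:stiff} satisfies $\E(S-s\mid\Fcal_s)=\kappa w^2$ for a universal $\kappa>0$. Choose $\delta$ so small that the bound in that lemma is at most $c\kappa w^2/2$. Then choose $w$ such that $\delta\sqrt w=4C_0+2$. Let $\tau$ and $q$ be given by Lemma~\ref{lem:form} for $m_1=w/\delta$, and put
\[
\theta=\tau+w^2,\qquad \beta=\frac{qc\kappa w^2}{2\theta}>0,\qquad
A_t(\varepsilon)=\big\{\omega_t(\varepsilon)\vee\omega'_t(\varepsilon)\le4C_0\sqrt\varepsilon\big\}.
\]
We claim that for all $t\ge0$ and $\varepsilon>0$,
\begin{equation}\label{eq:gain}
\E\big(\Phi_{t+\theta\varepsilon^2}-\Phi_t\mid\Fcal_t\big)\le\big(c-\beta\mathbf 1_{A_t(\varepsilon)}\big)\,\theta\varepsilon^2 .
\end{equation}
By scaling, take $\varepsilon=1$. On $A_t(1)$, Lemma~\ref{lem:form} shows that the event of Lemma~\ref{lem:stiff} occurs at time $s=t+\tau$ with conditional probability at least $q$. When it does, the conditional mean increment of $r\mapsto\Phi_r-cr$ over $[s,S]$ is at most $-c\kappa w^2/2$. Otherwise this mean increment is nonpositive, by optional stopping. So are the conditional mean increments over $[t,s]$ and $[S,t+\theta]$. This proves~\eqref{eq:gain}.

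Now fix $s<s'$ and divide $[s,s']$ into $N$ intervals of length $\theta\varepsilon^2$, with left endpoints $t_i$. By Lemma~\ref{lem:width} and Markov's inequality,
\[
\P\big(A_{t_i}(\varepsilon)\mid\Fcal_s\big)\ge\frac12-\frac{\sqrt\varepsilon}4\,(I_s+I'_s)(\varepsilon^2+t_i-s).
\]
The function $\sqrt v\,(I_s+I'_s)(v)$ is bounded for bounded $v$. Hence the average over $i$ of the last term tends to $0$ almost surely as $N\to\infty$. Summing~\eqref{eq:gain} gives
\[
\E(\Phi_{s'}-\Phi_s\mid\Fcal_s)\le(c-\beta/2)(s'-s),
\]
which contradicts the minimality of $c$.
\end{proof}

We can now finish the proof of Theorem~\ref{thm:main}. By Lemma~\ref{lem:tight}, accumulation points exist and are solutions. We apply the Yamada--Watanabe argument; see~\cite{Kurtz}. Couple two accumulation points so that they share $(L,R)$ and are conditionally independent given it. Then $(L,R)$ is a Brownian motion in the joint filtration, and both books are solutions in that filtration. By Lemma~\ref{lem:unique} they are equal. So the accumulation point is unique, and $G$ is an adapted function of $(L,R)$. This proves parts~a and~b.

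For part~c, work in a Skorohod representation. Convergence in $L^q_{\rm loc}$ is in Lemma~\ref{lem:tight}. For fixed $t>0$, the function $Q_t$ is almost surely continuous at $0$ by Lemma~\ref{lem:width}, so $\pi^n_t\to\pi_t$.

Finally, convergence in $L^1_{\rm loc}$ gives $\liminf_n\max_{[s,t]}\pi^n\ge\overline\pi_{s,t}$. Let $y>\overline\pi_{s,t}$ be rational. On $[s,t]$, the function $G_r(y)=G_s(y)+R_r-R_s$ is continuous and almost everywhere positive. The minimum of $R-R_s$ on $[s,t]$ has a continuous law and is independent of $G_s(y)$. Therefore $\min_{[s,t]}G_r(y)>0$ almost surely. Since $G^n\to G$ uniformly on $[s,t]$, it follows that $\limsup_n\max_{[s,t]}\pi^n\le y$. The minimum is treated in the same way. \qed

\section{Proof of Theorem~\ref{thm:hurst}}\label{sec:hurst}

Fix $s\in[t_0,t_1]$ and $t=s+h$. Write $\overline\pi=\overline\pi_{s,t}$, $\underline\pi=\underline\pi_{s,t}$ and $g=\overline\pi-\underline\pi$. Let $k$ be the maximum of $|L-L_s|\vee|R-R_s|$ on $[s,t]$. It is independent of $\Fcal_s$, and $k/\sqrt h$ has a fixed law with Gaussian tails. By Lemma~\ref{lem:wall},
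\begin{equation}\label{eq:flat}
|G_t|\le2k\quad\text{on }(\underline\pi,\overline\pi).
\end{equation}

\subsection{First step: upper bound}

Let $\varepsilon=2k+\sqrt h$, and let $Y$ be the transport of $Q_s$. We use~\eqref{eq:flat} and compare the averages of $Q_t$ and $Y_t$ over $[\varepsilon,2\varepsilon]$ and $[-2\varepsilon,-\varepsilon]$. This gives
\[
g\le\omega_t(\varepsilon)\le Y_t(2\varepsilon)-Y_t(-2\varepsilon-)+2\varepsilon^{-1/2}\|Q_t-Y_t\|.
\]
A flow line started outside $[-3\varepsilon,3\varepsilon]$ ends outside $[-2\varepsilon,2\varepsilon]$. Therefore
\[
g\le\omega_s(3\varepsilon)+2h^{-1/4}\|Q_t-Y_t\| .
\]
We bound the first term by Lemma~\ref{lem:width}, applied between times $0$ and $s$ and conditionally on $k$. Here $I_0(v)$ has at most polynomial growth on $[t_0,\infty)$. We bound the second term by~\eqref{eq:QY} and the Cauchy--Schwarz inequality. The result is
\begin{equation}\label{eq:osc}
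\E\big[(1+k/\sqrt h)\,g\big]\le Ch^{1/4}+O(\sqrt h),
\end{equation}
uniformly in $s\in[t_0,t_1]$. This proves the first claim.

\subsection{Second step: lower bound}

By Lemma~\ref{lem:wall}(i), throughout $[s,t]$ the depth is nonnegative above $\overline\pi$ and nonpositive below $\underline\pi$. Since $Q_s$ is continuous at $0$, this implies $\underline\pi\le\pi_s\le\overline\pi$. Put
\[
B=\int_{\underline\pi}^{\overline\pi}|G_s(y)|\,\dd y .
\]
We show that a small range forces $B$ to be large, and that $B$ cannot often be large.

For $\phi(x)=(x-\pi_s)^2$ we have $D_{s,t}[\phi(x)]=\int\phi\,\dd(G_t-G_s)$. This signed measure is carried by $[\underline\pi,\overline\pi]$. Integrating by parts and using~\eqref{eq:flat} and~\eqref{eq:moment}, we get
\begin{equation}\label{eq:three}
h\le2gB+6kg^2+\Big|\int_s^t(\pi_r-\pi_s)^2\,\dd M_r\Big| .
\end{equation}
One of the three terms is at least $h/3$. On $\{g\le\delta h^{1/4}\}$, the bracket of the stochastic integral is at most $2\delta^4h^2$. Hence
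\begin{equation}\label{eq:small}
\P\big(g\le\delta h^{1/4}\big)\le\P\big(B\ge h^{3/4}/(6\delta)\big)+C\delta^2 .
\end{equation}

Fix $A>0$ and let $V_r=\int_{-A}^A|G_r|\,\dd y$. This is integrable, by~\eqref{eq:S} and monotonicity. Let $B^A$ be the part of the integral $B$ that comes from $[-A,A]$. Let $\ell_+$ and $\ell_-$ be the lengths of the parts of $[-A,A]$ above and below $\pi_s$. Lemma~\ref{lem:wall}(i) and~\eqref{eq:flat} give
\[
V_t-V_s\le\ell_+(R_t-R_s)+\ell_-(L_t-L_s)+3kg-B^A .
\]
The first two terms are centered. Take expectations, average over the $N$ windows, and use~\eqref{eq:osc}. With $B^A_i$ denoting $B^A$ for the $i$th window, we obtain
\[
\frac1N\sum_{i=0}^{N-1}\E(B^A_i)\le\frac{\E(V_{t_0})}N+Ch^{3/4}+O(h)=Ch^{3/4}+O(h).
\]
By~\eqref{eq:small} and Markov's inequality, the limit superior in the second claim is at most $C\delta+\P(\sup_{[0,t_1]}|\pi|>A)$. Let $A\to\infty$. \qed

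\begin{proof}[Proof of Corollary~\ref{cor:ss}]
The book $y|y|$ is invariant under~\eqref{eq:scaling}, so self-similarity follows from uniqueness. For the stated initial condition, $G^n_0(y)\to y|y|$, and $p(t)/(\sigma t^{1/4})=\pi^n_1$ with $n=t^{1/4}$. This converges in law to $\pi_1$, which is symmetric because the discrete model is. If $\pi_1$ were constant, it would be $0$. Then $\pi$ would vanish almost everywhere, contradicting Theorem~\ref{thm:hurst}.
\end{proof}

\section{Discussion}\label{sec:discussion}

We have taken an infinitely deep book so that a market order always finds a counterparty. Deleting the initial orders beyond a fixed macroscopic distance does not change the price until it reaches that distance. Our results do not cover a book started empty, whose sides are emptied repeatedly. If unmatched market orders are discarded, then $L$ and $R$ become reflected Brownian motions, and the martingale properties used in Lemma~\ref{lem:linear} fail at the boundary. We do not know the scaling limit in that case.

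Maslov also observed a power law for the price change in one transaction, and long-range correlations of the volatility. Both concern the microscopic time scale, and neither follows directly from Theorem~\ref{thm:main}. Two other natural extensions remain open: offsets with infinite variance, and cancellation of orders.

\appendix

\section{A deterministic inequality}

The following is a stable form of the inequality $g'/g+g/g'\ge2$.

\begin{lemma}\label{lem:det}
Let $S\le1$ and $e>0$. Let $y_\pm$ and $j_\pm$ be continuous nondecreasing functions on $[0,S]$, with $j_\pm(0)=0$. Assume that $y_\pm=f_\pm(j_\pm)$ for nonnegative concave functions $f_\pm$ on $[0,\infty)$. Set $g=y_++y_-$ and assume that, for both signs,
\[
\Big|\int_0^tg\,\dd j_\pm-\frac t2\Big|\le e,\qquad t\le S .
\]
If $y'_\pm$, $j'_\pm$ and $g'$ satisfy the same assumptions, then
\[
\int_0^Sg'\,\dd j_++\int_0^Sg\,\dd j'_+\ge S-12e-6\sqrt e .
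\]
\end{lemma}

\begin{proof}
We may assume that $r:=4e<S$. By monotonicity of $g$,
\[
g(r)\,j_\pm(r)\ge\frac r2-e=e,\qquad
g(r)\big(j_\pm(S)-j_\pm(r)\big)\le\frac{S-r}2+2e\le\frac12 .
\]
Thus $g(r)>0$ and $j_\pm(S)/j_\pm(r)\le1+1/(2e)$. A nonnegative concave function satisfies $f(\lambda j)\le\lambda f(j)$ for $\lambda\ge1$. Hence
\[
\log\frac{g(S)}{g(r)}\le\ell:=\log\Big(1+\frac1{2e}\Big)\le(2e)^{-1/2},
\]
and the same bound holds for $g'$.

On $[r,S]$, let $u=\min(g'/g,2)$ and $u'=\min(g/g',2)$. Then $u+u'\ge2$. Both are $2$-Lipschitz functions of $\log g'-\log g$, so their total variations are at most $4\ell$. Integration by parts gives
\[
\int_r^Sg'\,\dd j_+\ge\int_r^Su\,g\,\dd j_+\ge\frac12\int_r^Su\,\dd t-4e(1+\ell).
\]
Adding the symmetric bound, we obtain the lower bound $S-4e-8e(1+\ell)\ge S-12e-6\sqrt e$.
\end{proof}

\end{document}
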